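\documentclass[a4paper,10pt]{llncs}
\usepackage{amsmath,amssymb}

\title{Optimal Adaptive Thresholds for Layered Neural Networks at Any Level of Synaptic Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The optimal choice of a macroscopic threshold is studied for the mean-field
dynamics of layered networks with synaptic noise. For every pattern activity
$a$, load and temperature $T$, it is proved that a threshold which makes the
neural activity follow a suitable sequence has the largest basin of attraction
and storage capacity that any threshold rule can have. It needs no knowledge of
the overlap. Retrieval is possible precisely for $T<1/2$, whatever $a$, whereas
the existing self-control threshold fails at every fixed $T>0$ as $a\to0$. For
$a\le e^{-2/T}$ and $T\to0$ the optimal capacity is asymptotic to
$T^3e^{2/T}/(8e^2)$, and a closed-form self-control threshold attains it. The
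sharp capacity law near $T=1/2$ is found for all $a$.
\end{abstract}

\section{Introduction}

Layered feedforward networks are among the few associative memories whose
recall can be followed exactly near saturation \cite{DKM}. They are therefore
a natural testing ground for mechanisms that improve retrieval, especially for
sparse patterns. At small pattern activity $a$ a noiseless network stores of the
order of $1/(a|\ln a|)$ patterns per neuron \cite{TF,Ga}, but wide basins of
attraction require a regulated threshold. The classical prescription holds the
neural activity at $a$ \cite{Am,Ok}. Dominguez and Boll\'e replaced this
constraint by a self-control threshold proportional to the cross-talk noise
\cite{DB98}, which was then applied to sequences \cite{KA} and to layered
networks \cite{BM00}. In the latter it loses to a tuned constant threshold when
$a$ is small and the synaptic noise is strong. Boll\'e and Heylen added a
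temperature-dependent term, found numerically, and observed larger basins,
capacity and information content \cite{BH06,BH07}. Threshold rules have also
been analysed for noiseless sparse memories \cite{GHLV} and, recently, for dense
memories with biased patterns \cite{SSIM}. These works treat particular rules.
They leave open how well an arbitrary rule can perform in the presence of
synaptic noise, and which rule is best.

We address both questions for the model of \cite{BH06}. The main observation is
that the dynamics becomes monotone when the activity of the next layer, instead
of the threshold, is taken as the control variable. This gives a rule that is
exactly optimal at all parameter values (Theorem~\ref{th:opt}) and locates the
critical temperature (Theorem~\ref{th:Tc}). We then obtain the optimal capacity,
with its constant, in two limits. The first is weak noise with
$T\ge2/|\ln a|$, where the classical prescription cannot retrieve at all
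(Theorem~\ref{th:low}). The second is the approach to the critical temperature
(Theorem~\ref{th:crit}).

\section{The model}

Each layer $t=1,2,\ldots$ has $N$ neurons $\sigma_i(t)\in\{0,1\}$ and carries
$p=\alpha N$ patterns $\xi^\mu_i(t)\in\{0,1\}$. All pattern bits are independent
and equal $1$ with probability $a$. By exchanging $0$ and $1$ we may take
$0<a\le1/2$. The couplings and local fields are
\[
J_{ij}(t)=\sum_{\mu=1}^p\frac{(\xi_i^\mu(t+1)-a)(\xi_j^\mu(t)-a)}{Na(1-a)},
\qquad h_i(t)=\sum_jJ_{ij}(t)(\sigma_j(t)-a).
\]
At temperature $T>0$ the neurons of the next layer fire independently, with
\[
P(\sigma_i(t+1)=1)=f\big(g[h_i(t)-\theta(t)]\big),\qquad
f(x)=\frac1{1+e^{-x}},\qquad g=\frac2T .
\]
The threshold $\theta(t)$ is common to the whole layer.

Recall of the first pattern is described by the overlap and the activity,
\[
M(t)=\frac1{Na(1-a)}\sum_i(\xi^1_i(t)-a)(\sigma_i(t)-a),\qquad
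q(t)=\frac1N\sum_i\sigma_i(t).
\]
Neurons with pattern bit $0$ and $1$ fire with probabilities $\gamma_0=q-aM$ and
$\gamma_1=q+(1-a)M$. The mutual information between a neuron and its bit is
\begin{equation}\label{eq:I}
I=a\,\mathrm{KL}(\gamma_1\|q)+(1-a)\,\mathrm{KL}(\gamma_0\|q),
\end{equation}
where KL is the relative entropy of Bernoulli laws. The information content is
$i=\alpha I$. At fixed $q$ it increases with $M\ge0$, since entropy is concave.

\section{Adaptive thresholds}

The input consists of independent neurons, correlated with the first pattern
only, with overlap $M_0\ge0$ and activity $q_0$. The \emph{perfect input} has
$M_0=1$, $q_0=a$. For $N\to\infty$ the field on a neuron with bit $\xi$ is
$(\xi-a)M+sZ$, where $Z$ is standard Gaussian and $s^2=\alpha D$ is the
cross-talk variance. Writing $\langle\cdot\rangle$ for expectations, put
\[
G_s(x)=\langle f(g[x+sZ])\rangle,\quad \varphi_s=dG_s/dx,\quad
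x_0=-aM-\theta,\quad x_1=x_0+M .
\]
With primes marking the next layer, the recursion of \cite{DKM,BM00,BH06} is
\begin{equation}\label{eq:rec}
\begin{gathered}
\gamma_k'=G_s(x_k),\qquad M'=\gamma_1'-\gamma_0',\qquad
q'=a\gamma_1'+(1-a)\gamma_0',\\
s'^2=\alpha Q(q')+\chi^2s^2,\qquad
\chi=a\varphi_s(x_1)+(1-a)\varphi_s(x_0).
\end{gathered}
\end{equation}
Here $Q(q)=(1-2a)q+a^2=q(1-q)+(q-a)^2$, and initially $s^2=\alpha Q(q_0)$.%
\footnote{Two misprints of \cite{BH06} are corrected. The second integral in
$M'$ has a minus sign, because $M=\gamma_1-\gamma_0$. The factor $\beta/2$ in
$D'$ belongs inside the square, because each non-condensed overlap is a fresh
term plus $\chi$ times its previous value. The limit $T\to0$ of (\ref{eq:rec})
is the zero-temperature recursion of \cite{BM00}.}
All results below concern this recursion.

A trajectory \emph{retrieves} if $M(t)$ does not tend to $0$. Every threshold
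rule, even one that knows the pattern, produces some real sequence $\theta(t)$.
We therefore define the optimal capacity $\alpha^*(a,T)$ as the supremum of the
loads at which some input is retrieved by some sequence of thresholds. The
competitors include all constant thresholds and the rule of \cite{BH06},
\begin{equation}\label{eq:BH}
\theta(t)=\sqrt{2|\ln a|\,\alpha D(t)}+\tfrac12|\ln a|\,T^2 .
\end{equation}

\subsubsection*{Bounds valid for every threshold.}
Let $j_s(\gamma)=\varphi_s(G_s^{-1}(\gamma))$, so that
\begin{equation}\label{eq:quant}
M=\int_{\gamma_0'}^{\gamma_1'}\frac{d\gamma}{j_s(\gamma)},\qquad
\chi=aj_s(\gamma_1')+(1-a)j_s(\gamma_0').
\end{equation}
The next lemma combines two classical facts: the dispersivity of log-concave
laws \cite{LT} and the self-decomposability of the logistic law.

\begin{lemma}\label{le:j}
The function $j_s$ is concave. As $s$ grows, $j_s(\gamma)$ does not increase and
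$s\,j_s(\gamma)$ does not decrease. In particular
$j_s(\gamma)\le j_0(\gamma)=g\gamma(1-\gamma)$.
\end{lemma}

\begin{proof}
$G_s$ is the distribution function of $X+sZ$, with $X$ an independent logistic
variable. Its density is a convolution of log-concave densities, hence
log-concave. So $dj_s/d\gamma=(d\ln\varphi_s/dx)\circ G_s^{-1}$ is non-increasing.

Let $U$ have distribution function $F$ and density $j\circ F$ with $j$ concave,
and let $V$ be independent of $U$. By Jensen's inequality the density of $U+V$
at $x$ is
\[
\langle j(F(x-V))\rangle\le j(\langle F(x-V)\rangle).
\]
Thus adding $V$ cannot raise the density at any quantile. Taking $V$ Gaussian
shows that $j_s$ does not increase with $s$.

Next, $sj_s(\gamma)$ is the density of $Z+X/s$ at its $\gamma$-quantile. The
characteristic function of $X$ is
$\psi(\omega)=\prod_{n\ge1}(1+\omega^2/g^2n^2)^{-1}$. For $0<c<1$ the ratio
$\psi(\omega)/\psi(c\omega)$ is a product of factors
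$c^2+(1-c^2)(1+\omega^2/g^2n^2)^{-1}$, and so is a characteristic function.
Hence, for $\tilde s<s$, the variable $X/\tilde s$ has the law of $X/s$ plus an
independent term. This gives $\tilde sj_{\tilde s}\le sj_s$. \qed
\end{proof}

\begin{lemma}\label{le:b}
Let $\rho=M/s$. For every threshold,
\begin{align}
M'&\le\tanh(M/2T),\qquad M'\le g\gamma_1'M,\label{eq:b1}\\
M'&\le(e^{gM}-1)\,\gamma_0'(1-\gamma_1'),\label{eq:b2}\\
\alpha\rho'^2&\le\min\{e^{gM},e^{\rho^2}\}-1,\label{eq:b3}\\
M'&\le e^{gM}\chi M,\qquad \rho'\le e^{gM}\rho/\sqrt{1+\alpha}.\label{eq:b4}
\end{align}
\end{lemma}

\begin{proof}
The bounds (\ref{eq:b1}) follow from $f(x+gM)-f(x)\le\tanh(gM/4)$ and
$\varphi_s\le gG_s$. Inserting $j_s\le j_0$ in (\ref{eq:quant}) gives
$\gamma_1'(1-\gamma_0')\le e^{gM}\gamma_0'(1-\gamma_1')$, which is (\ref{eq:b2}).

Since $Q(q')\ge Q(\gamma_0')\ge\gamma_0'(1-\gamma_0')$, we have
$\alpha\rho'^2\le M'^2/[\gamma_0'(1-\gamma_0')]$. By (\ref{eq:b2}) this is at
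most $e^{gM}-1$. A shift of $Z$ gives
$M'=\mathrm{Cov}\big(f(g[x_0+sZ]),e^{\rho Z-\rho^2/2}\big)$, so Cauchy--Schwarz
bounds the same ratio by $e^{\rho^2}-1$.

Finally $|d\ln\varphi_s/dx|\le g$, so $\varphi_s\le e^{gM}\chi$ on $[x_0,x_1]$.
Gaussian integration by parts gives $s\chi=\langle Z(\sigma'-a)\rangle$, whence
$s^2\chi^2\le\langle(\sigma'-a)^2\rangle=Q(q')$. Thus
$s'^2\ge(1+\alpha)\chi^2s^2$, and (\ref{eq:b4}) follows. \qed
\end{proof}

The last step also shows that $a^2\alpha\le s^2\le1+\alpha$ on every layer. Put
$\delta=\ln(1+\alpha)/(4g\sqrt{1+\alpha})$. Once $\rho<\delta$, (\ref{eq:b4})
gives $\rho'\le(1+\alpha)^{-1/4}\rho$, and $M$ decays geometrically. Therefore
\begin{equation}\label{eq:dich}
\text{a trajectory retrieves if and only if } M(t)\ge\delta s(t)\text{ for all }t.
\end{equation}
Similarly, let $\alpha>1$. Once $\rho^2<\ln\alpha$, (\ref{eq:b3}) gives
$\rho'^2\le c\rho^2$ with $c=(\alpha-1)/(\alpha\ln\alpha)<1$. So on every layer
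of a retrieving trajectory
\begin{equation}\label{eq:apr}
\rho^2\ge\ln\alpha,\qquad e^{gM}\ge1+\alpha\ln\alpha\qquad(\alpha>1),
\end{equation}
the second inequality coming from (\ref{eq:b3}) and the first on the next layer.

These bounds show where the existing rules break down. By (\ref{eq:b2}),
$M'\le(e^g-1)q'M$. Hence \emph{holding the activity at $a$ fails at every load
when $a\le e^{-2/T}$}. For the rule (\ref{eq:BH}), splitting the Gaussian average
at $Z=\sqrt{2|\ln a|}$ gives $\gamma_1'\le a+a^Te^{2/T}$. By (\ref{eq:b1}), this
rule has zero capacity whenever
\[
(2/T)\,(a+a^Te^{2/T})<1 ,
\]
in particular \emph{at every fixed $T$ once $a$ is small enough}.

\subsubsection*{An exactly optimal rule.}
Given numbers $q(2),q(3),\ldots$ in $(0,1)$, let $\theta(t)$ be the unique
solution of
\begin{equation}\label{eq:act}
\frac1N\sum_if\big(g[h_i(t)-\theta(t)]\big)=q(t+1).
\end{equation}
This feedback uses only the fields present in the network. For $q(t)\equiv a$ it
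is the classical activity control \cite{Am,Ok}, but we leave the targets free.
For $N\to\infty$ it defines a map $\Phi_{q'}:(M,s)\mapsto(M',s')$, continuous in
$(M,s,q')$. We write $(\tilde M,\tilde s)\succeq(M,s)$ if $\tilde M\ge M$ and
$\tilde s\le s$.

\begin{lemma}\label{le:mon}
If $\tilde P\succeq P$, then $\Phi_{q'}(\tilde P)\succeq\Phi_{q'}(P)$. This
remains true if $\tilde P$ is propagated at a smaller load than $P$.
\end{lemma}

\begin{proof}
The limits of the integral in (\ref{eq:quant}) are $q'-aM'$ and $q'+(1-a)M'$.
The integral increases strictly with $M'$ and, by Lemma~\ref{le:j}, does not
decrease with $s$. Hence $\tilde M'\ge M'$. Now consider
\[
s\chi=a\,sj_s\big(q'+(1-a)M'\big)+(1-a)\,sj_s(q'-aM').
\]
Replacing $s$ by $\tilde s$ cannot increase this, by Lemma~\ref{le:j}. Replacing
$M'$ by $\tilde M'$ spreads the two arguments at fixed weighted mean $q'$, which
cannot increase it either, by concavity. Since $Q(q')$ is the same for both
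states, $\tilde s'\le s'$. \qed
\end{proof}

\begin{theorem}\label{th:opt}
Fix $a,T,\alpha$ and $q_0$, and suppose that some input of activity $q_0$ can be
retrieved. There are a number $M_c>0$ and a sequence $q^*(t)$, depending only on
these four parameters, such that for inputs of activity $q_0$:
\begin{enumerate}
\item[(i)] no threshold rule retrieves from $M_0<M_c$;
\item[(ii)] the rule (\ref{eq:act}) with targets $q^*(t)$ retrieves from every
$M_0\ge M_c$, at load $\alpha$ and at every smaller load.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the viability construction of control theory \cite{Au}. Let
\begin{equation}\label{eq:B}
\begin{aligned}
\mathcal B_0&=\{(M,s):\ s\ge a\sqrt\alpha,\ \delta s\le M\le1\},\\
\mathcal B_{n+1}&=\{P\in\mathcal B_0:\ \Phi_q(P)\in\mathcal B_n\text{ for some }q\}.
\end{aligned}
\end{equation}
If $\Phi_q(P)\in\mathcal B_0$, then both $q$ and $1-q$ are at least
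$aM'\ge a^2\delta\sqrt\alpha$. So $q$ ranges over a compact subinterval of
$(0,1)$, and the $\mathcal B_n$ are compact and nested. Let $\mathcal B$ be their
intersection. For $P\in\mathcal B$ the sets $\{q:\Phi_q(P)\in\mathcal B_n\}$ are
non-empty, compact and nested. Hence some $q$ has $\Phi_q(P)\in\mathcal B$.

Every threshold realizes some activity. By (\ref{eq:dich}), an input can thus be
retrieved exactly when $(M_0,s_0)\in\mathcal B$, where $s_0^2=\alpha Q(q_0)$. Let
$M_c$ be the least $M$ with $(M,s_0)\in\mathcal B$. This proves (i).

Starting from $(M_c,s_0)$, choose the $q^*(t)$ successively so that the
trajectory $P^*(t)$ stays in $\mathcal B$. For $M_0\ge M_c$ and any load up to
$\alpha$, Lemma~\ref{le:mon} gives $P(t)\succeq P^*(t)$ by induction. Hence
$M(t)\ge a\delta\sqrt\alpha$ for all $t$. \qed
\end{proof}

So the basin of this one rule contains the basins of (\ref{eq:BH}), of the best
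constant threshold, and of every rule that monitors the overlap. By
Lemma~\ref{le:mon}, each $\mathcal B_n$ is the region above a curve $M=B_n(s)$.
Thus (\ref{eq:B}) is an iteration on functions of one variable, which does not
involve the input. The same induction gives a useful criterion.

\begin{corollary}\label{co:const}
Suppose $\Phi_q(P)\succeq P$ for a state $P=(M,s)$ with $M>0$. Then the constant
target $q$ retrieves every input whose state is $\succeq P$. On all later layers
the overlap is at least $M$ and the information is at least $I(M,q)$.
\end{corollary}

In particular, every retrieval fixed point of every threshold rule, stable or
not, is matched by a constant target.

\begin{theorem}\label{th:Tc}
If $T\ge1/2$, then $\alpha^*=0$ for all $a$. If $T<1/2$, there is $c(T)>0$ such
that $c(T)\le\alpha^*(a,T)\le e^{2/T}$ for all $a$.
\end{theorem}

\begin{proof}
For $T\ge1/2$, (\ref{eq:b1}) forces $M(t)\to0$. For $T<1/2$ the upper bound
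follows from (\ref{eq:apr}). Since $\varphi_0(0)=1/2T>1$, we can fix $s>0$ with
$\varphi_s(0)>1$. The concave map $M\mapsto2G_s(M/2)-1$ then has a fixed point
$M\in(0,1)$, where its slope $\varphi_s(M/2)$ is less than $1$. Choose the
threshold with $x_1=-x_0=M/2$. Then $M'=M$, $\chi=\varphi_s(M/2)$, and $q'\le1/2$,
so that $Q(q')\le1/2$. For $\alpha\le c(T):=2s^2(1-\chi^2)$ we get $s'\le s$. The
perfect input has variance $\alpha a(1-a)\le s^2$, so Corollary~\ref{co:const}
applies. \qed
\end{proof}

At fixed temperature, then, retrieval survives the sparse limit, but no threshold
preserves the divergence $1/(a|\ln a|)$.

\subsubsection*{Weak noise.}
To find the law that replaces this divergence, introduce
\[
A=g^2\alpha,\quad v=g^2s^2,\quad d=g(1-M),\quad w=A\gamma_0,\quad
\nu=Aa,\quad K=gAe^{-g}.
\]
From $f(x)=e^xf(-x)$ and a shift of $Z$ one obtains the known logistic-normal
identity (see, e.g., \cite{Pi})
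\begin{equation}\label{eq:tilt}
G_s(x)=e^{gx+v/2}\,\big[1-G_s(x+gs^2)\big].
\end{equation}
Cross-talk thus multiplies small thermal error rates by about $e^{v/2}$, and the
wrongly active neurons contribute about $w$ to $v$. This suggests regulating $w$.
Setting $e^{-g\theta+v/2}=1/A$ gives the self-control threshold
\begin{equation}\label{eq:new}
\theta(t)=\frac{\alpha D(t)}{T}+\frac T2\,\ln\frac{4\alpha}{T^2}\,.
\end{equation}
It involves neither $M$ nor, explicitly, $a$. With $W$ the Lambert function, let
\[
\alpha_0=\frac{T^2}{4a}\,W\!\left(\frac{aTe^{2/T}}{2e^2}\right).
\]

\begin{theorem}\label{th:low}
Let $T\to0$ with $aTe^{2/T}$ bounded, and fix $\eta\in(0,1)$.
\begin{enumerate}
\item[(i)] \emph{Capacity.} $\alpha^*=(1+o(1))\alpha_0$. In particular, uniformly
in $a\le e^{-2/T}$,
\[
\alpha^*(a,T)=(1+o(1))\,\frac{T^3e^{2/T}}{8e^2}.
\]
\item[(ii)] \emph{Basin.} Let $1\le\alpha\le(1-\eta)\alpha_0$ and let $T$ be small.
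The rule (\ref{eq:new}) retrieves the perfect input, and every input with $q_0=a$
and $M_0\ge\frac T2\ln\alpha+2T\ln\frac1T$, with $M(t)\ge1-T/2$ for all $t\ge2$.
No rule retrieves from $M_0<\frac T2\ln\alpha$.
\item[(iii)] \emph{Information.} At $\alpha=(1-\eta)\alpha_0$ these trajectories
have $i(t)\ge(1-\eta-o(1))\,2a\alpha_0/T$ for $t\ge2$. Every rule, at every load,
has $\limsup_ti(t)\le(1+o(1))\,2a\alpha_0/T$.
\end{enumerate}
\end{theorem}

\begin{proof}
The load $\alpha_0$ solves $Ke^\nu=e^{-2}$, and $Ke^\nu/\alpha$ increases with
$\alpha$. For $\alpha\le2\alpha_0$ the quantity $\nu$ is bounded. Also
$\ln\alpha_0=g-3\ln g+O(1)$.

\emph{Part (ii).} Put $\zeta=g(a+1/A)$, which is $o(1)$. Under (\ref{eq:new}),
the identity (\ref{eq:tilt}) gives
\[
\gamma_0'\le1/A,\qquad 1-\gamma_1'=G_s(-x_1)\le Ae^{v+d-g+\zeta}.
\]
Moreover $\chi\le gq'\le\zeta$ and $Q(q')\le a+\gamma_0'$. Therefore
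\[
v'\le\nu+1+\zeta^2v,\qquad d'\le Ke^{v+d+\zeta}+\zeta .
\]
The bound $v\le\bar v:=(\nu+1)/(1-\zeta^2)$ holds at the input and is preserved.
Define $\bar d$ by $Ke^{\bar v+\bar d+\zeta}=1-\zeta$. Then $d\le\bar d$ implies
$d'\le1$. Since $Ke^\nu\le(1-\eta)e^{-2}$,
\[
\bar d=-\ln(Ke^\nu)-1+o(1)>1 .
\]
So $d(1)\le\bar d$ implies $d(t)\le1$ for all $t\ge2$. The condition
$d(1)\le\bar d$ reads $gM_0\ge\ln\alpha+3\ln g+O(1)$, and the stated inputs satisfy
it. The last claim of (ii) follows from (\ref{eq:apr}).

\emph{Part (i).} The lower bound follows from (ii). By Theorem~\ref{th:opt} it
remains to exclude retrieval at $\alpha=(1+\eta)\alpha_0$. There $K$ is bounded
below and $Ke^\nu\ge(1+\eta)e^{-2}$. Suppose that a trajectory retrieves. All
estimates below are uniform in $t$.

We first show that $d$ and $v$ are bounded. By (\ref{eq:apr}), $d=O(\ln g)$ and
$v\le g^2/\ln\alpha=(1+o(1))g$. Thus $\gamma_0$ and $1-\gamma_1$ are $o(1)$. From
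$v\ge AQ(q)\ge w(1-\gamma_0)$ we get $w\le2v$, and so
$\gamma_0\le e^{-(1-o(1))g}$ on every layer. By (\ref{eq:tilt}),
$G_s(-gs^2)=\frac12e^{-v/2}$, which exceeds $\gamma_0'$. Hence $x_0<-gs^2$, and
(\ref{eq:tilt}) gives $\gamma_0'\ge\frac12e^{gx_0+v/2}$. Also $x_1>0$, and keeping
only $Z\ge0$ in $G_s(-x_1)$ gives $1-\gamma_1'\ge\frac14e^{-gx_1}$. Multiplying,
\[
2d'v'\ge d'w'\ge gA\gamma_0'(1-\gamma_1')\ge\tfrac18Ke^{d+v/2}.
\]
The finite number $Y=\sup_t(d+v/2)$ therefore satisfies $Y^2\ge Ke^Y/8$. This
forces $Y=O(1)$.

With $v$ bounded, $\gamma_0'\to0$ and $\gamma_1'\to1$ imply $gx_0\to-\infty$ and
$gx_1\to\infty$. The bracket in (\ref{eq:tilt}) is then $1-o(1)$ both at $x=x_0$
and at $x=-x_1$. Furthermore $v\ge AQ(q)\ge\nu+w-o(1)$. Hence
\[
d'w'\ge(1-o(1))Ke^{d+v}\ge(1-o(1))Ke^\nu e^{d+w}.
\]
With $Y_1=\sup_t(d+w)$ this gives
$(1-o(1))Ke^\nu\le\frac14Y_1^2e^{-Y_1}\le e^{-2}$, a contradiction.

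\emph{Part (iii).} Replacing $q$ by $\gamma_0$ in (\ref{eq:I}) can only increase
the right-hand side. By (\ref{eq:b2}), $\gamma_1'\le e^{gM}\gamma_0'$, so
$I'\le a\,\mathrm{KL}(\gamma_1'\|\gamma_0')\le agM$. Thus $i(t)\le ag\alpha$ for
$t\ge2$, and $i(t)\to0$ if $\alpha>\alpha^*$. With (i), this is the upper bound.
Under (\ref{eq:new}) we have $\gamma_1\ge1-T/2$ and $q\le(\nu+1)/A$, where
$\ln A=(1+o(1))g$. Hence $I\ge a(\gamma_1\ln(1/q)-\ln2)\ge(1-o(1))ag$. \qed
\end{proof}

The rule (\ref{eq:new}) lets a fraction of about $T^2/4\alpha$ of the background
neurons fire. This fraction is exponentially small near capacity, but it may
far exceed $a$. Tolerating it is what makes retrieval possible in this regime.

\subsubsection*{Near the critical temperature.}
Put $\varepsilon=1/(2T)-1$, $b=1-2a$ and $\lambda=1+\sqrt{1+3b^2}$. In the variables
\[
y=M/2T,\qquad u=(x_0+x_1)/2T,\qquad r=s^2/T^2,
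\]
and with $k(x)=\langle\cosh^{-2}(x+\sqrt r\,Z)\rangle$, the recursion reads
\begin{gather*}
M'/M=(1+\varepsilon)k_0,\qquad r'=\alpha Q(q')/T^2+\chi^2r,\\
\chi=(1+\varepsilon)\,[ak(u+y)+(1-a)k(u-y)].
\end{gather*}
Here $k_0$ is the mean of $k$ over $[u-y,u+y]$. For small $n=u^2+y^2+r$, Taylor
expansion gives, uniformly in $a$,
\begin{align}
-\ln k_0&=r+u^2+y^2/3+O(n^2),\label{eq:e1}\\
\ln\frac{M'}{M\chi}&=\tfrac23y^2-2buy+O(n^2)\notag\\
&=\lambda(u^2+y^2/3)-\lambda(u+by/\lambda)^2+O(n^2),\label{eq:e2}\\
Q(q')&=(1+b^2)/4+O(\sqrt n).\label{eq:e3}
\end{align}
The second form of (\ref{eq:e2}) uses $\lambda(\lambda-2)=3b^2$.

\begin{theorem}\label{th:crit}
As $T\uparrow1/2$, uniformly in $a$,
\[
\alpha^*(a,T)=(1+o(1))\,\frac{1+\sqrt{1+3b^2}}{2(1+b^2)}
\left(\frac1{2T}-1\right)^2 .
\]
A constant target activity attains this asymptotically from the perfect input.
\end{theorem}

\begin{proof}
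Fix a small $\eta>0$. For the lower bound choose the state and threshold with
\[
r=\varepsilon/2,\qquad u=-by/\lambda,\qquad
u^2+y^2/3=(1-\eta)\varepsilon/2,\qquad y>0 .
\]
By (\ref{eq:e1}) and (\ref{eq:e2}), $\ln(M'/M)=\eta\varepsilon/2+O(\varepsilon^2)>0$
and $1-\chi^2=[\lambda(1-\eta)-\eta]\varepsilon+O(\varepsilon^2)$. Using
(\ref{eq:e3}) and $\lambda\ge2$, we get $r'\le r$ for small $\varepsilon$ whenever
$\alpha\le(1-2\eta)\lambda\varepsilon^2/[2(1+b^2)]$. The perfect input has
$r=O(\varepsilon^2)\le\varepsilon/2$, so Corollary~\ref{co:const} applies.

For the upper bound take any retrieving trajectory. By (\ref{eq:dich}) and
(\ref{eq:b4}), $M$, $r$ and $\chi$ stay in compact subsets of $(0,\infty)$. A bar
denotes the limit of averages over the first $t$ layers, along a subsequence on
which all averages used below converge. The averages of $\ln(M'/M)$ and
$\ln(r'/r)$ vanish, because the sums telescope. Applying $x\le-\ln(1-x)$ to
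$x=1-\chi^2r/r'$, we obtain
\begin{equation}\label{eq:av}
\overline{-\ln k_0}=\ln(1+\varepsilon)\le\varepsilon,\qquad
\overline{\left(\frac{\alpha Q(q')}{T^2r'}\right)}
\le-2\,\overline{\ln\chi}=2\,\overline{\ln\frac{M'}{M\chi}} .
\end{equation}
By (\ref{eq:b1}), $y=O(\sqrt\varepsilon)$ on all sufficiently late layers.

Call a layer \emph{good} if $u^2+r\le\eta$, and \emph{bad} otherwise. The function
$k_0$ is continuous and is less than $1$ unless $u=y=r=0$. For $y\le1$ it tends to
$0$ as $u^2+r\to\infty$. So $-\ln k_0\ge c_\eta>0$ on late bad layers, and by
(\ref{eq:av}) bad layers have density at most $\varepsilon/c_\eta$. By
(\ref{eq:b4}), $\ln(M'/M\chi)\le gM=O(\sqrt\varepsilon)$. Bad layers therefore
contribute at most $O(\varepsilon^{3/2}/c_\eta)$ to the last average in
(\ref{eq:av}).

Let $R$ and $U$ be the averages of $r$ and of $u^2+y^2/3$, with bad layers counted
as zero. Below, $C$ denotes absolute constants and $\varepsilon$ is small in terms
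of $\eta$. On late good layers the errors in (\ref{eq:e1}) and (\ref{eq:e2}) are
at most $C\eta(r+u^2+y^2/3)$. Hence
\[
R+U\le(1+C\eta)\varepsilon,\qquad
\overline{\ln(M'/M\chi)}\le\lambda U+C\eta\varepsilon .
\]
In the average of $\alpha Q(q')/T^2r'$, keep only the good layers with a good
successor. These have density at least $1-2\varepsilon/c_\eta$. By (\ref{eq:e3})
and Cauchy--Schwarz, that average is at least $(1-C\sqrt\eta)\,\alpha(1+b^2)/R$.
Now (\ref{eq:av}) and $RU\le(R+U)^2/4$ give
\[
(1-C\sqrt\eta)\,\alpha(1+b^2)\le R\,(2\lambda U+C\eta\varepsilon)
\le(1+C\eta)\,\lambda\varepsilon^2/2 .
\]
Since $\eta$ is arbitrary, the theorem follows. \qed
\end{proof}

The prefactor is $1$ for $a=1/2$ and tends to $3/4$ as $a\to0$. Close to the
critical temperature, very sparse patterns thus have a lower optimal capacity
than unbiased ones. The proof also shows that the rule (\ref{eq:BH}) fails in a
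neighbourhood of $T=1/2$, for every $a$ and every load. Indeed, it has
$\theta\ge\frac12T^2\ln2$, while $M=O(\sqrt\varepsilon)$ on late layers. For small
fixed $\eta$ all late layers would be bad, contradicting the bound on their density.

\section{Conclusions}

For layered networks with synaptic noise, regulating the activity is an exactly
optimal way of setting the threshold, provided that the target is not tied to the
pattern activity. It gives the largest possible basin of attraction and storage
capacity at all parameter values, and it retrieves up to $T=1/2$ however sparse the
patterns are. For weak noise with $a\le e^{-2/T}$, the closed form (\ref{eq:new})
is asymptotically optimal in capacity and information content. Its basin boundary
lies within $2T\ln(1/T)$ of the best possible.

The results are statements about the mean-field recursion, with $N\to\infty$ taken
before the depth. At general parameters the optimal targets come from the
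iteration (\ref{eq:B}), not from a closed formula. Whether a constant target
always attains $\alpha^*$ exactly remains open.

\end{document}
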